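\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Dom}{{\mathsf D}}
\newcommand{\ov}{\overline}
\newcommand{\h}{\mathbf{h}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\uxi}{\underline{x^i}}
\newcommand{\oxi}{\overline{x^i}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of the Trotter product formula]
{A short proof of the Trotter product formula for gradient flows in
metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Trotter product formula of Cl\'ement and Maas
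for gradient flows in metric spaces. The squared distance between two
discrete solutions is estimated, jump by jump, by two Riemann sums whose
integrals cancel.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{sec:intro}

Ambrosio, Gigli and Savar\'e \cite{AGS} construct the gradient flow of a
functional $\phi$ on a complete metric space $(X,d)$ by discretising time.
A step of length $h$ sends a point $x$ to its \emph{resolvent} $J_h x$, the
minimizer of
\[
 y \mapsto \phi(y) + \frac{1}{2h} d^2(x,y).
\]
Under a convexity assumption the iterates converge to a solution of an
\emph{evolution variational inequality} (EVI). For a sum
$\phi = \phi^1 + \phi^2$, Cl\'ement and Maas \cite{CM} showed that a solution
can also be obtained by alternating the resolvents of $\phi^1$ and $\phi^2$.

In this note we prove their theorem by a shorter argument. Regard two
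discrete solutions as step functions $v$ and $\tv$ of time. Whenever one of
them jumps, test its discrete EVI with the current position of the other.
The jumps of $v$ then contribute to $\frac12 d^2(v,\tv)$ a Riemann sum for
$\int (\phi(\tv) - \phi(v))$, and the jumps of $\tv$ contribute a Riemann sum
for the opposite integral. The energies have bounded variation, so the two
sums cancel up to an error of the order of the step size.

\medskip

We now recall the setting of \cite{CM}. Let $(X,d)$ be complete, and let
$\phi^1, \phi^2 : X \to \R \cup \{+\infty\}$ be lower semicontinuous (lsc).
Write $\Dom(\psi)$ for the set where a functional $\psi$ is finite. We put
$\phi := \phi^1 + \phi^2$ and suppose that
$\Dom(\phi) = \Dom(\phi^1) \cap \Dom(\phi^2)$ is non-empty. There are three
assumptions.

\begin{itemize}
\item[($A_1$)] Given $\ell \in \{1,2\}$, $h > 0$ and
$x \in \ov{\Dom(\phi^\ell)}$, there is $y \in \Dom(\phi^\ell)$ such that, for
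all $z \in \Dom(\phi^\ell)$,
\begin{equation}\label{eq:A1}
 \frac{1}{2h}\big[d^2(y,z) - d^2(x,z)\big] + \frac{1}{2h} d^2(y,x)
   + \phi^\ell(y) \leq \phi^\ell(z).
\end{equation}
\end{itemize}
Such a point $y$ is the only minimizer of
$\phi^\ell + \frac1{2h}d^2(x,\cdot)$, and we call it $J_h^\ell x$.

\begin{itemize}
\item[($A_2$)] For all $h > 0$,
\[
 J_h^1\big(\ov{\Dom(\phi^1)} \cap \Dom(\phi^2)\big)
    \subseteq \ov{\Dom(\phi^2)},
 \qquad
 J_h^2\big(\Dom(\phi^1) \cap \ov{\Dom(\phi^2)}\big)
    \subseteq \Dom(\phi^1).
\]
\end{itemize}

By a \emph{discretisation} we mean a finite sequence $\h = (h_k)_{k=1}^n$ of
positive step sizes. Its mesh is $|\h| := \max_k h_k$, and its nodes are
\begin{equation}\label{eq:nodes}
 t_\h^0 := 0, \qquad t_\h^k := h_1 + \dots + h_k
\end{equation}
(see Remark \ref{rem:time} for this normalisation). The scheme starting at
$x \in \Dom(\phi)$ is
\[
 x_\h^0 := x, \qquad
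 \hx_\h^k := J_{h_k}^1 x_\h^{k-1}, \qquad
 x_\h^k := J_{h_k}^2 \hx_\h^k.
\]
By $(A_2)$ it is well defined and every $x_\h^k$ lies in $\Dom(\phi)$. The
step functions $\underline{x}_\h$ and $\ov{x}_\h$ both take the value
$x_\h^k$ at $t_\h^k$. On $(t_\h^{k-1}, t_\h^k)$ the first equals $x_\h^{k-1}$
and the second equals $x_\h^k$, so they are right- and left-continuous
respectively. The last assumption concerns the increments
\[
 \delta_{\h,x}^k := \big[\phi^1(x_\h^k) - \phi^1(\hx_\h^k)\big]^+ .
\]

\begin{itemize}
\item[($A_3$)] There is a lsc functional $\chi : X \to \R \cup \{+\infty\}$,
$\chi \not\equiv +\infty$, with the following property. For all
$w \in \ov{\Dom(\phi)}$ and $h_*, T, R, U > 0$ one can find
$K \in (0,\infty)$ such that $\sum_{k=1}^n \delta_{\h,x}^k \leq K$ whenever
$x \in \Dom(\phi)$ and
\[
 |\h| \leq h_*, \qquad t_\h^n \leq T, \qquad
 d^2(x,w) \leq R, \qquad \chi(x) \leq U.
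\]
\end{itemize}

The result to be proved is \cite[Theorem 1.1]{CM}.

\begin{theorem}[Cl\'ement--Maas]\label{thm:main}
Suppose that $(A_1)$, $(A_2)$ and $(A_3)$ are satisfied, and fix $T_* > 0$.
Consider discretisations $\h^i = (h_k^i)_{k=1}^{n^i}$ and points
$x, x^i \in \Dom(\phi)$, $i \geq 1$, with
\begin{gather*}
 (i)\ \ \inf_i t_{\h^i}^{n^i} \geq T_*, \qquad
 (ii)\ \ |\h^i| \to 0, \qquad
 (iii)\ \ x^i \to x, \\
 (iv)\ \ \sup_i \chi(x^i) < \infty, \qquad
 (v)\ \ \sup_i \phi(x^i) < \infty.
\end{gather*}
Then $\uxi_{\h^i}$ and $\oxi_{\h^i}$ have a common uniform limit
$u : [0,T_*] \to X$. This limit is continuous, $u(0) = x$,
$\phi \circ u \in L^1(0,T_*)$, and for every $y \in \Dom(\phi)$ the inequality
\begin{equation}\label{eq:EVI}
 \frac{d}{dt} \frac12 d^2(u(t),y) \leq \phi(y) - \phi(u(t))
\end{equation}
holds in the sense of distributions on $(0,T_*)$.
\end{theorem}

\begin{remark}\label{rem:time}
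We refer throughout to the arXiv version of \cite{CM}. There the nodes are
placed at $2(h_1 + \dots + h_k)$. With that choice the limit is
$t \mapsto u(t/2)$, which satisfies \eqref{eq:EVI} without the factor
$\frac12$. This is the inequality reached in the proof in \cite{CM}, and it is
equivalent to ours by a change of time scale, which leaves the assumptions
unaffected. The statement printed there keeps both the $2$ and the $\frac12$,
and one of them has to be removed. Indeed, for $X = \R$, $\phi^1(x) = x$ and
$\phi^2 = 0$, the doubled nodes give the limit $x - t/2$, which violates
\eqref{eq:EVI} when $y < x - t/2$.
\end{remark}

\begin{remark}\label{rem:comparison}
The proof in \cite{CM} adapts the method of \cite[Chapter 4]{AGS}. It bounds
the scheme by a discrete Gronwall lemma and interpolates the energy and the
squared distance in time. It then derives a differential inequality with a
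residual, estimates the residual, interpolates again in a second time
variable, and finally returns from the interpolated distance to the true one.
None of these steps is needed below.

We do keep, and prove again, a weaker form of the discrete EVI
\cite[Lemma 2.1]{CM}. The arguments for the continuity of $u$ and the
integrability of $\phi \circ u$, and the concluding use of Fatou's lemma, are
also taken from \cite{CM}. That the energies cancel when two solutions are
tested against each other is the classical mechanism behind the contraction
property of the EVI \cite{AGS}. Our contribution is to carry out this
cancellation directly on the step functions by means of Riemann sums
(Proposition \ref{prop:comparison}). We know of no earlier use of this
argument.
\end{remark}

\begin{remark}\label{rem:related}
Closest in spirit is the elementary comparison of dyadic partitions by
Ambrosio and Gigli \cite{AG}, which Aubin-Frankowski, Sodini and Stefanelli
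\cite{ASS} adapted to an explicit--implicit splitting. It concerns uniform
steps and energies that are bounded below, whereas Theorem \ref{thm:main}
requires the comparison of unrelated partitions. In Banach spaces, discrete
solutions are compared through a recursion in two indices by Crandall and
Liggett \cite{CL} and by Kobayashi \cite{Ko}. For a recent use of doubled time
variables in metric spaces, see \cite{CHS}.

For convex functionals, product formulas without $(A_3)$ are known in Hilbert
spaces \cite{KM} and in Hadamard spaces \cite{St, Ba}. Their proofs rely on
the geometry of those spaces. Ohta and P\'alfia \cite{OP} treat semi-convex
functionals on CAT(1)-spaces.
\end{remark}

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, which
uses no result from the works cited above. In Section \ref{sec:applications}
we note that the same proof covers several functionals, and semigroups in
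place of resolvents.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let the data be as in Theorem \ref{thm:main} and put $h_* := \sup_i |\h^i|$.
We stop each discretisation at its first node in $[T_*,\infty)$. This does not
alter the step functions on $[0,T_*]$, and all nodes now lie in $[0,T]$, where
$T := T_* + h_*$. By $(iii)$--$(v)$ and by $(A_3)$ with $w = x$, there are
constants $R, S, K > 0$ such that, for all $i$,
\begin{equation}\label{eq:data}
 d^2(x^i,x) \leq R, \qquad \phi(x^i) \leq S, \qquad
 \sum_k \delta_{\h^i,x^i}^k \leq K.
\end{equation}

From now on a \emph{scheme} is one of those generated by the pairs
$(\h^i,x^i)$. We suppress $i$ and write $\h = (h_k)_{k=1}^n$, $t_k$, $x_k$,
$\hx_k$ and $\delta_k$ for the associated quantities. Thus $x_0 = x^i$, while
$x$ remains the limit in $(iii)$. On $[0,T_*]$ we set
\[
 v := \uxi_{\h^i}, \qquad f := \phi \circ v,
\]
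so that $v(t_k-) = x_{k-1}$ and $v(t_k) = x_k$ whenever $0 < t_k \leq T_*$.

For $F : [0,T_*] \to \R$ let $\Var F$ be the (pointwise) total variation and
put
\[
 \|F\| := \sup |F| + \Var F.
\]
This is a norm on the functions of bounded variation, and
$\|FG\| \leq \|F\| \, \|G\|$.

\begin{lemma}[Discrete EVI]\label{lem:DEVI}
For every scheme, every $z \in \Dom(\phi)$ and $1 \leq k \leq n$,
\begin{equation}\label{eq:DEVI}
 \tfrac12 d^2(x_k,z) - \tfrac12 d^2(x_{k-1},z)
   \leq h_k \big(\phi(z) - \phi(x_k) + \delta_k\big).
\end{equation}
\end{lemma}

\begin{proof}
Discarding the term $\frac1{2h}d^2(y,x)$ in \eqref{eq:A1} gives
\begin{align*}
 \tfrac12 d^2(\hx_k,z) - \tfrac12 d^2(x_{k-1},z)
   &\leq h_k\big(\phi^1(z) - \phi^1(\hx_k)\big), \\
 \tfrac12 d^2(x_k,z) - \tfrac12 d^2(\hx_k,z)
   &\leq h_k\big(\phi^2(z) - \phi^2(x_k)\big).
\end{align*}
Add the two lines and use $\phi^1(\hx_k) \geq \phi^1(x_k) - \delta_k$.
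\end{proof}

\begin{lemma}[A priori estimates]\label{lem:apriori}
There is a constant $C$ such that every scheme satisfies
\[
 \|f\| \leq C, \qquad\quad
 d^2(x_k,x_{k-1}) \leq C h_k \quad (1 \leq k \leq n).
\]
\end{lemma}

\begin{proof}
The choice $z = x_{k-1}$ in \eqref{eq:DEVI} gives
\begin{equation}\label{eq:descent}
 0 \leq \frac{1}{2h_k} d^2(x_k,x_{k-1})
   \leq \phi(x_{k-1}) - \phi(x_k) + \delta_k =: e_k.
\end{equation}
Summing, we find that $\phi(x_k) \leq S + K$ for all $k$.

To obtain a lower bound, let $p := J_1^\ell x$ and $z \in \Dom(\phi)$. By
\eqref{eq:A1} and the inequality $d^2(p,z) \geq (d(x,z) - d(x,p))^2$,
\[
 \phi^\ell(z) \geq \phi^\ell(p) + \tfrac12 d^2(p,z) - \tfrac12 d^2(x,z)
   \geq \phi^\ell(p) - d(x,p)\, d(x,z).
\]
Adding over $\ell$ we obtain $a, b \geq 0$, independent of the scheme, with
\begin{equation}\label{eq:linear}
 \phi(z) \geq -a - b\, d(x,z), \qquad z \in \Dom(\phi).
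\end{equation}
Let $M := \max_{0 \leq k \leq n} d(x_k,x)$. Take $z = x$ in \eqref{eq:DEVI}
and sum up to an index where the maximum is attained. By \eqref{eq:data} and
\eqref{eq:linear},
\[
 \tfrac12 M^2 \leq \tfrac12 R + T\big(|\phi(x)| + a + bM + K\big).
\]
Hence $M$ is bounded independently of the scheme. Since
$-a - bM \leq \phi(x_k) \leq S + K$, there is a constant $B$ such that
$|\phi(x_k)| \leq B$ for all schemes and all $k$.

It follows that the non-negative numbers $e_k$ have sum at most $2B + K$. As
$|\phi(x_k) - \phi(x_{k-1})| \leq e_k + \delta_k$, we get
$\Var f \leq 2B + 2K$. In view of \eqref{eq:descent}, both claims hold with
$C := 4B + 2K$.
\end{proof}

We shall need the usual error bound for Riemann sums.

\begin{lemma}[Riemann sums]\label{lem:Riemann}
Let $F : [0,T_*] \to \R$ have bounded variation. For every scheme and every
$t \in [0,T_*]$,
\[
 \bigg| \sum_{0 < t_k \leq t} h_k F(t_k) - \int_0^t F(s)\,ds \bigg|
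   \leq |\h| \, \|F\|.
\]
The same holds with $F(t_k-)$ in place of $F(t_k)$.
\end{lemma}

\begin{proof}
In either case the $k$-th term differs from $\int_{t_{k-1}}^{t_k} F$ by at
most $|\h|$ times the variation of $F$ on $[t_{k-1},t_k]$. These errors add up
to at most $|\h| \Var F$. The remaining part of $[0,t]$ has length at most
$|\h|$, so it contributes at most $|\h| \sup |F|$.
\end{proof}

The following estimate is the heart of the proof.

\begin{proposition}[Comparison of two schemes]\label{prop:comparison}
Let $v$ and $\tv$ be the right-continuous step functions of two schemes, with
discretisations $\h$ and $\rr$. Then, for $t \in [0,T_*]$,
\[
 d^2(v(t),\tv(t)) \leq d^2(v(0),\tv(0)) + (4C + 2K)\big(|\h| + |\rr|\big).
\]
\end{proposition}

\begin{proof}
Let $r_j$, $s_j$, $\widetilde\delta_j$ and $g$ play the roles of $h_k$, $t_k$,
$\delta_k$ and $f$ for the second scheme. The function
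$D := \frac12 d^2(v,\tv)$ is a right-continuous step function, so
$D(t) - D(0)$ is the sum of its jumps in $(0,t]$. We split the jump at $s$ by
moving first $v$ and then $\tv$:
\begin{align*}
 D(s) - D(s-)
  &= \tfrac12\big[d^2(v(s),\tv(s-)) - d^2(v(s-),\tv(s-))\big] \\
  &\quad + \tfrac12\big[d^2(\tv(s),v(s)) - d^2(\tv(s-),v(s))\big].
\end{align*}
The first term vanishes unless $s$ is some $t_k$, in which case we estimate it
by \eqref{eq:DEVI} with $z = \tv(s-)$. The second vanishes unless $s$ is some
$s_j$, in which case we use \eqref{eq:DEVI} for the second scheme with
$z = v(s)$. Common nodes thus need no special treatment. Summing over the
jumps, we obtain
\begin{align*}
 D(t) - D(0)
  &\leq \sum_{0 < t_k \leq t} h_k\big(g(t_k-) - f(t_k) + \delta_k\big) \\
  &\quad + \sum_{0 < s_j \leq t}
        r_j\big(f(s_j) - g(s_j) + \widetilde\delta_j\big).
\end{align*}
We have $\|f\|, \|g\| \leq C$ and $\sum_k h_k\delta_k \leq K|\h|$. Hence
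Lemma \ref{lem:Riemann}, applied to $g$ and to $f$, bounds the first sum by
\[
 \int_0^t (g - f)\,ds + (2C + K)|\h|.
\]
In the same way the second sum is at most
\[
 \int_0^t (f - g)\,ds + (2C + K)|\rr|.
\]
The two integrals cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $v^i$ and $f^i$ for the functions $v$ and $f$ of the $i$-th scheme. By
Proposition \ref{prop:comparison}, $(ii)$ and $(iii)$, the sequence $(v^i)$ is
uniformly Cauchy on $[0,T_*]$. As $X$ is complete, it has a uniform limit $u$,
and $u(0) = x$. Lemma \ref{lem:apriori} gives
$d^2(v^i(t), \oxi_{\h^i}(t)) \leq C|\h^i|$, so $\oxi_{\h^i} \to u$ uniformly
as well. Thus $u$ is a uniform limit of right-continuous functions and also of
left-continuous ones, and is therefore continuous.

The function $\phi \circ u$ is lsc on a compact interval, so it is measurable
and bounded below. Moreover,
\begin{equation}\label{eq:lsc}
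 \phi(u(t)) \leq \liminf_{i \to \infty} f^i(t) \leq C,
 \qquad t \in [0,T_*].
\end{equation}
In particular $\phi \circ u \in L^1(0,T_*)$.

Finally, let $y \in \Dom(\phi)$ and $0 \leq \zeta \in C_c^\infty(0,T_*)$. For
the $i$-th scheme we integrate by parts, use \eqref{eq:DEVI} with $z = y$, and
apply Lemma \ref{lem:Riemann} to $F = \zeta \cdot (\phi(y) - f^i)$:
\begin{align*}
 -\int_0^{T_*} \tfrac12 & d^2(v^i(t),y)\, \zeta'(t)\,dt
   = \sum_{0 < t_k \leq T_*} \zeta(t_k)
       \big(\tfrac12 d^2(x_k,y) - \tfrac12 d^2(x_{k-1},y)\big) \\
  &\leq \sum_{0 < t_k \leq T_*} h_k\, \zeta(t_k)
       \big(\phi(y) - f^i(t_k) + \delta_k\big) \\
  &\leq \int_0^{T_*} \zeta(t)\big(\phi(y) - f^i(t)\big)\,dt
       + |\h^i|\, \|\zeta\| \big(|\phi(y)| + C + K\big).
\end{align*}
Let $i \to \infty$. On the left we use uniform convergence. On the right we
use \eqref{eq:lsc} and Fatou's lemma, which applies because $f^i \geq -C$. The
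result is
\[
 -\int_0^{T_*} \tfrac12 d^2(u(t),y)\, \zeta'(t)\,dt
   \leq \int_0^{T_*} \zeta(t)\big(\phi(y) - \phi(u(t))\big)\,dt,
\]
which is \eqref{eq:EVI}.
\end{proof}

\begin{remark}
Passing to the limit along the second scheme in
Proposition \ref{prop:comparison} gives
\[
 \sup_{0 \leq t \leq T_*} d^2\big(\uxi_{\h^i}(t), u(t)\big)
   \leq d^2(x^i,x) + (4C + 2K)\,|\h^i|.
\]
So the order of convergence $\frac12$ given by \cite[Proposition 2.7]{CM} is
retained.
\end{remark}

\section{Applications}\label{sec:applications}

The resolvents entered the proof only through \eqref{eq:DEVI} and
\eqref{eq:linear}. The argument therefore applies to other splitting methods.

\subsection*{Several functionals}

Let $\phi^1, \dots, \phi^N$ be lsc functionals, each with the property in
$(A_1)$, and let $\phi$ be their sum. Consider points
$x_0, \dots, x_n \in \Dom(\phi)$ such that the $k$-th step consists of $N$
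substeps $x_{k-1} = x_{k,0},\, x_{k,1}, \dots, x_{k,N} = x_k$, where
$x_{k,\ell} \in \Dom(\phi^\ell)$ and
\begin{equation}\label{eq:substep}
 \tfrac12 d^2(x_{k,\ell},z) - \tfrac12 d^2(x_{k,\ell-1},z)
   \leq h_k\big(\phi^\ell(z) - \phi^\ell(x_{k,\ell})\big)
\end{equation}
for $1 \leq \ell \leq N$ and $z \in \Dom(\phi)$. Put
\[
 \delta_k := \Big[\phi(x_k) - \sum_{\ell=1}^N \phi^\ell(x_{k,\ell})\Big]^+ .
\]
For $N = 2$ this agrees with the earlier definition.

\begin{proposition}\label{prop:several}
Let the discretisations $\h^i$ and the points $x, x^i \in \Dom(\phi)$ satisfy
$(i)$, $(ii)$, $(iii)$ and $(v)$. For each $i$, let points as above be given,
with discretisation $\h^i$ and $x_0 = x^i$. If $\sum_k \delta_k$ is bounded
uniformly in $i$, then the associated step functions satisfy the conclusion of
Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
The bounds \eqref{eq:data} hold by assumption. Summing \eqref{eq:substep} over
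$\ell$ gives \eqref{eq:DEVI}, and \eqref{eq:linear} follows by adding $N$
inequalities instead of two. The rest of Section \ref{sec:proof} is unchanged.
\end{proof}

\subsection*{Semigroups in place of resolvents}

A continuous curve $\gamma : [0,\infty) \to X$ which solves the EVI for
$\phi^\ell$ on $(0,\infty)$ satisfies
\[
 \tfrac12 d^2(\gamma(h),z) - \tfrac12 d^2(\gamma(0),z)
   \leq h\big(\phi^\ell(z) - \phi^\ell(\gamma(h))\big)
\]
for all $h > 0$ and $z \in \Dom(\phi^\ell)$; see \cite[Theorem 3.3]{MS}. This
is \eqref{eq:substep}. Each substep in Proposition \ref{prop:several} may
therefore be taken with either the resolvent or the gradient flow of
$\phi^\ell$. For $N = 2$ this variant was pointed out in
\cite[Remark 1.6]{CM}.

\end{document}
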